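\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\DS}{\Delta S_A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}

\title{Entropy excess under joining local quenches:\\ universal bounds and tripartite information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After a joining local quench, the excess of pseudo entropy over entanglement entropy was found to be positive in holographic CFTs and non-positive for free Dirac fermions. It was proposed as a measure of multi-partite entanglement. We study it in an arbitrary unitary two-dimensional CFT with an arbitrary conformal boundary condition. The initial excess of an interval never exceeds $(c/6)\log 2$, and the holographic formula attains this value. For a sharp quench inside the interval it never exceeds $-I_3/2$, where $I_3$ is the vacuum tripartite information of the chiral algebra. In holomorphically factorized theories $V\otimes\bar V$, this is the ordinary tripartite information and the bound is attained. Positivity does not require holography: it occurs for sixteen free bosons and, at finite regulator, for Dirac fermions with the dyon boundary condition. We also establish the Dirac sign and the holographic bound at all real times.
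\end{abstract}

\section{Introduction and summary}

Pseudo entropy \cite{NTTTW} is the von Neumann entropy of the reduced transition matrix $\mathcal T_A^{\psi|\varphi}=\mathrm{Tr}_{A^c}|\psi\rangle\langle\varphi|/\langle\varphi|\psi\rangle$. Its excess over the mean entanglement entropy of the two states is
\begin{equation}
\DS=\Re S(\mathcal T_A^{\psi|\varphi})-\tfrac12S(\rho_A^\psi)-\tfrac12S(\rho_A^\varphi).
\end{equation}
In free fields and spin chains, this quantity was observed to be non-positive for two states in the same phase \cite{MSTTW}. The observation is empirical, as stressed recently in \cite{NonLocal}.

Shinmyo, Takayanagi and Tasuki \cite{STT} evaluated $\DS$ for the states obtained by joining two half-lines \cite{CC}. In the cases they plotted, it is non-positive for the Dirac fermion and can be positive in holographic CFTs. They derived $\DS\le(c/6)\log2$ for the holographic formula, at $t=0$, for an interval centered on the joined point and with the regulator removed. Using qubit models, they argued that a positive excess signals multi-partite entanglement in the vacuum. They also noted that the tripartite information vanishes for the Dirac fermion but not in holography \cite{HHM}.

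Later work has treated pseudo entropy between different boundary states \cite{KTW}, its reconstruction from entanglement entropy by analytic continuation \cite{SST}, and entanglement entropy after joins with two different boundary conditions \cite{WLT}. To our knowledge, no bound on the excess is known for a general CFT, and no quantitative relation to a multi-partite measure has been derived. This paper provides both.

Section \ref{sec:methods} sets up the calculation for a general boundary condition, and section \ref{sec:bound} derives the universal bound. Section \ref{sec:I3} relates the excess to tripartite information. Section \ref{sec:free} applies this relation to free fields. Section \ref{sec:time} treats time evolution and the double-slit geometry, and section \ref{sec:disc} lists open problems. Two elementary estimates are derived in appendix \ref{app}.

\subsection{Summary of main results in this paper}

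Unless stated otherwise, $|\varphi\rangle$ is the vacuum and $|\psi\rangle=e^{-(\delta+it)H}|\mathrm{JQ}\rangle$, where $|\mathrm{JQ}\rangle$ is the product of the ground states of the half-lines $x<0$ and $x>0$. Both half-lines carry the same conformal boundary condition, with boundary entropy $s=\log g$. We call the limit $\delta\to0$ at fixed $A$ the \emph{sharp quench}.

\begin{enumerate}
\item[(I)] In every unitary CFT, for every boundary condition, interval and $\delta>0$,
\begin{equation}\label{res1}
\DS(t=0)\le\frac c6\log2 .
\end{equation}
The holographic formula attains this value.

\item[(II)] For a sharp quench and an interval containing $x=0$, every boundary condition obeys
\begin{equation}\label{res2}
\DS(t=0)\le-\frac12I_3,\qquad I_3:=J-\frac c3\log2 .
\end{equation}
Here $J$ is the vacuum mutual information of two opposite quarters of a circle, evaluated in the algebra of all left- and right-moving fields. In a holomorphically factorized CFT, $I_3$ is the ordinary tripartite information of three quarters of the circle. For a factorized theory $V\otimes\bar V$, the maximum of $\DS$ over boundary conditions and such intervals \emph{equals} $-I_3/2$.

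\item[(III)] For any number of Dirac fermions and \emph{any} conformal boundary condition, the sharp quench gives $\DS(t=0)\le0$. The limit is essential. With $N$ flavors, the dyon boundary condition and fixed $\delta$, a centered interval has $\DS(t=0)=\frac14\log N+O(1)$.

\item[(IV)] Positivity in the sharp quench is not special to holography. For $n$ free bosons on the lattice $D_n^+$, with $n\in8\mathbb Z$, a centered interval has
\begin{equation}\label{res4}
\DS(t=0)\ge\big[1-2(15/16)^n\big]\log2 .
\end{equation}
This is positive for $n\ge16$.

\item[(V)] At all real times, the Dirac fermion with the standard boundary condition has $\DS\le0$ for any union of intervals and any two joined states. For the joined state and the vacuum, $\DS$ is minus an explicit squared norm. The holographic excess obeys $\DS\le(c/6)\log2$ for all times, intervals, $\delta$ and $s$.
\end{enumerate}

Results (I)--(IV) concern the $n\to1$ entropies at finite $c$. They use entropy inequalities instead of explicit twist correlators. The main new ingredient is the inequality \eqref{key}, which bounds the entanglement of any boundary CFT by chiral vacuum data.

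\section{General calculation methods in conformal field theory}\label{sec:methods}

We consider a compact, unitary, modular invariant CFT with $c_L=c_R=c$, either bosonic or fermionic. We require the identity to be the only boundary operator of dimension zero.

We work in the usual framework. Entropies are defined by the replica method, and their UV-finite combinations are identified with relative entropies of local algebras. These algebras have the standard Reeh--Schlieder, Bisognano--Wichmann and split properties; see \cite{LR} for the boundary case. For fermions, tensor products are graded, as in \cite{LX}.

\subsection{Pseudo entropy for a general boundary condition}

Let $z=f(w)$ map the Euclidean geometry, with coordinate $w=\tau+ix$, to the upper half-plane. The endpoints of $A=[x_1,x_2]$ have a single conformal invariant,
\begin{equation}
r^2=\frac{|z_1-z_2|^2}{4\Im z_1\Im z_2}.
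\end{equation}
The two-point function of twist operators therefore gives
\begin{equation}\label{general}
S=S^{\rm con}-D(r)=S^{\rm dis}-B(r),
\end{equation}
where
\begin{equation}\label{condis}
S^{\rm con}=\frac c6\log\frac{|z_1-z_2|^2}{|f'(w_1)f'(w_2)|\epsilon^2},\qquad
S^{\rm dis}=\frac c6\log\frac{4\Im z_1\Im z_2}{|f'(w_1)f'(w_2)|\epsilon^2}+2s .
\end{equation}
The functions $D$ and $B$ depend on the theory and the boundary condition, but not on $f$. They are related by
\begin{equation}\label{BD}
B(r)=D(r)-\frac c3\log r+2s .
\end{equation}
The holographic formula $S=\min(S^{\rm con},S^{\rm dis})$ \cite{T,STW} corresponds to $\min(D,B)=0$. For $c$ Dirac fermions with the standard linear boundary condition, $s=0$ and $D=\frac c6\log(1+r^2)$.

To interpret $D$ and $B$, apply \eqref{general} to the interval $[a,b]$ in the ground state of a half-line. Here $r=(b-a)/(2\sqrt{ab})$.

First, $S^{\rm con}$ is the entropy of $[a,b]$ in the vacuum of the whole line. The vacuum modular Hamiltonian is an integral of $T_{tt}$, whose expectation value vanishes in both states. Hence $D$ is the \emph{relative entropy} of the two states on $[a,b]$, by the standard argument of \cite{BCHM}.

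Second, $S^{\rm dis}=S_{[0,a]}+S_{[b,\infty)}$. Hence $B$ is the \emph{mutual information} of $[0,a]$ and $[b,\infty)$.

Positivity and monotonicity of relative entropy, together with clustering, now give
\begin{equation}\label{mono}
D\ge0\ \text{is non-decreasing},\qquad B\ge0\ \text{is non-increasing},\qquad B(\infty)=0 .
\end{equation}
By \eqref{BD}, both functions are then continuous. Constraints of this type also appear in entropic proofs of the $g$-theorem \cite{gthm}.

\subsection{Geometries of path integral}

We parametrize the light-cone coordinates by $t\pm x=\delta\sinh u^\pm$. The transition matrix is computed on the single-slit plane, with $f=i\sqrt{w+\delta}$. After continuation to real time,
\begin{equation}\label{single}
z=ip(u^+),\qquad\bar z=-ip(u^-),\qquad p(u)=\sqrt\delta\Big(\cosh\frac u2+i\sinh\frac u2\Big).
\end{equation}
The density matrix of $|\psi\rangle$ is computed on the opposing-slit plane, with $w=z+\delta^2/(4z)$. This gives
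\begin{equation}\label{opposing}
z=\frac{i\delta}2e^{u^+},\qquad\bar z=-\frac{i\delta}2e^{-u^-}.
\end{equation}
We label these two geometries by $P$ and $E$, and write $S^{(0)}$ for the vacuum entropy. We will use
\begin{equation}\label{hdef}
|p(u)|^2=\delta\cosh u,\qquad h(u,v):=\frac{|p(u)+p(v)|^2}{4\delta}=\cosh^2\frac{u-v}4\,\cosh\frac{u+v}2 .
\end{equation}

\section{Entropy excess in general CFTs: single-slit geometry}\label{sec:bound}

\subsection{Exact formula and universal bound}

At $t=0$, write $x_i=\delta\sinh u_i$ and define
\begin{equation}
M=\cosh\frac{u_1+u_2}2,\qquad K=\cosh\frac{u_2-u_1}2,\qquad Q=\cosh u_1\cosh u_2 .
\end{equation}
Centered intervals have $M=1$. With $p_i=p(u_i)$, we have
\[
|p_1-p_2|^2=2\delta M(K-1),\qquad 4\Re p_1\Re p_2=2\delta(M+K),\qquad |p_1p_2|=\delta\sqrt Q .
\]
Substitution into \eqref{condis} gives
\begin{align}
S^{\rm con}_P&=\frac c6\log\frac{8\delta^2M(K-1)\sqrt Q}{\epsilon^2},& r_P^2&=\frac{M(K-1)}{M+K},\nonumber\\
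S^{\rm con}_E&=\frac c6\log\frac{4\delta^2(K^2-1)Q}{\epsilon^2},& r_E^2&=K^2-1,\\
S^{(0)}&=\frac c6\log\frac{4\delta^2M^2(K^2-1)}{\epsilon^2}.\nonumber
\end{align}
Thus, in any CFT,
\begin{equation}\label{exact}
\DS=\frac c6\log\frac2{K+1}-D(r_P)+\frac12D(r_E).
\end{equation}

We eliminate $D(r_E)$ using \eqref{BD} and $r_E^2/r_P^2=(K+1)(M+K)/M>1$. The result is
\begin{equation}\label{decomp}
\DS=\frac c6\log2-\frac c{12}\log\frac{M(K+1)}{M+K}-\frac12D(r_P)-\frac12\big[B(r_P)-B(r_E)\big].
\end{equation}
Each subtracted term is non-negative, by $M\ge1$ and \eqref{mono}. This establishes \eqref{res1}.

In the holographic formula, all three terms vanish when $M=1$ and $r_P=e^{6s/c}$. For every $s<0$, this occurs for the centered interval of length $2\delta/\sinh(6|s|/c)$. For $s=0$, it occurs in the sharp limit.

\subsection{Sharp quench}

Let $x_1<0<x_2$ and $\delta\to0$. Then $K\to\infty$ and
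\[
r_P^2\to\rho^2:=\frac{x_2-x_1}{2\sqrt{|x_1|x_2}}\ge1 .
\]
Using \eqref{BD} and $B(\infty)=0$ in \eqref{exact}, we obtain
\begin{equation}\label{sharp}
\DS=\frac c6\log2-s-D(\rho)\ \le\ \frac c6\log2-s-D(1).
\end{equation}
The centered interval, with $\rho=1$, is therefore optimal in every CFT.

Since $D(1)\ge0$ and $B(1)=D(1)+2s\ge0$, it follows that $\DS\le\frac c6\log2-|s|$. The right-hand side is the holographic value found in \cite{STT}. Thus no boundary CFT with the same $c$ and $s$ can exceed that value.

If instead $0<x_1<x_2$, then $M\to\infty$ with $K$ finite, and \eqref{exact} holds with
\begin{equation}\label{outside}
r_P^2=K-1,\qquad r_E^2=K^2-1 .
\end{equation}

\section{Entropy excess and tripartite information}\label{sec:I3}

We now bound $s+D(1)$ from below by a quantity that does not depend on the boundary condition.

\subsection{Chiral algebras on the strip}

Place the theory on the strip $0<x<\pi$, with the same boundary condition at both ends, and let $\omega$ be the ground state. Fix $0<\alpha<\beta<\pi$, and let $\cW_1$ and $\cW_2$ be the algebras of the segments $[0,\alpha]$ and $[\beta,\pi]$ at $t=0$.

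Each $\cW_i$ contains a subalgebra $\cL_i$ generated by the holomorphic fields of the bulk theory, and a subalgebra $\cR_i$ generated by the antiholomorphic ones. Their light-cone ranges are
\begin{equation}
\begin{aligned}
\cL_1&:\ t+x\in(-\alpha,\alpha),&\qquad\cL_2&:\ t+x\in(\beta,2\pi-\beta),\\
\cR_1&:\ t-x\in(-\alpha,\alpha),&\qquad\cR_2&:\ t-x\in(\beta-2\pi,-\beta).
\end{aligned}
\end{equation}
We do not assume that the boundary preserves any symmetry beyond Virasoro. Define
\begin{equation}
r^2=\frac{\sin\alpha\sin\beta}{\sin^2\frac{\beta-\alpha}2}.
\end{equation}
The value $r=1$ corresponds to two opposite quarters of a circle. Writing $I(\,\cdot:\cdot\,)$ for mutual information in $\omega$, we need three facts.

\paragraph{(a)} The gap $[\alpha,\beta]$ has invariant $1/r$. Hence $I(\cW_1:\cW_2)=B(1/r)$.

\paragraph{(b)} Correlators of holomorphic fields alone do not see the boundary. Indeed, their OPE reduces them to one-point functions of holomorphic quasi-primaries. On the half-plane these vanish, except for the identity. The same holds for antiholomorphic fields. Hence
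\begin{equation}
I(\cL_1:\cL_2)=J_L(r),\qquad I(\cR_1:\cR_2)=J_R(r)
\end{equation}
are the chiral mutual informations of the \emph{bulk} vacuum. We set $J(r)=J_L(r)+J_R(r)$. The constant $J$ in \eqref{res2} is $J(1)$.

\paragraph{(c)} The ranges of $\cL_1$ and $\cR_2$ define a causal diamond in the interior of the strip, with invariant $r$. On this diamond, the relative entropy of $\omega$ with respect to the bulk vacuum is $D(r)$. The bulk vacuum is a product state on the subalgebra $\cL_1\otimes\cR_2$, and by (b) it has the same marginals as $\omega$. Monotonicity therefore gives
\begin{equation}\label{LR}
I(\cL_1:\cR_2)\le D(r).
\end{equation}
We call the CFT \emph{factorized} if its chiral fields generate all local operators. In that case \eqref{LR} is an equality.

\subsection{An inequality for boundary CFTs}

We use two theorems on von Neumann algebras.
\begin{itemize}
\item If $\cN\subset\cM$ is invariant under the modular flow of a faithful normal state $\omega$, there is a conditional expectation $E:\cM\to\cN$ with $\omega\circ E=\omega$. It acts by $E(y)\Omega=Py\Omega$, where $\Omega$ is the vector representing $\omega$ and $P$ projects onto $\overline{\cN\Omega}$ \cite{Takesaki}.
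\item For a normal conditional expectation $E:\cM\to\cN$ and a normal state $\sigma$ on $\cN$, one has $S(\omega\|\sigma\circ E)=S(\omega|_\cN\|\sigma)+S(\omega\|\omega\circ E)$ \cite[Theorem 5.15]{OP}.
\end{itemize}
Let $E$ preserve $\omega$, and let $\mathcal X$ be an algebra spacelike separated from $\cM$. Apply the second theorem to $E\otimes\id$, with $\sigma$ the product of the marginals. This gives the chain rule
\begin{equation}\label{chain}
I(\cM:\mathcal X)=I(\cN:\mathcal X)+S\big(\omega\,\|\,\omega\circ(E\otimes\id)\big)\big|_{\cM\otimes\mathcal X}.
\end{equation}
By monotonicity, the last term cannot decrease when $\mathcal X$ is enlarged. The use of \eqref{chain} to compare a theory with a subalgebra is due to \cite{LX,Xu,CHMP}.

The modular flow of $\cW_i$ is the conformal flow that preserves its wedge. It maps holomorphic fields to holomorphic fields, so it preserves $\cL_i$, and likewise $\cR_i$. There are therefore $\omega$-preserving conditional expectations from $\cW_i$ onto $\cL_i$ and onto $\cR_i$.

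Apply \eqref{chain} to $\cL_1\subset\cW_1$, once with $\mathcal X=\cW_2$ and once with the smaller algebra $\mathcal X=\cR_2$. Comparing the last terms gives the first line of
\begin{align}
I(\cW_1:\cW_2)+I(\cL_1:\cR_2)&\ge I(\cL_1:\cW_2)+I(\cW_1:\cR_2)\nonumber\\
&\ge I(\cL_1:\cL_2)+I(\cR_1:\cR_2).
\end{align}
The second line is monotonicity of mutual information. Inserting (a), (b) and (c), we arrive at
\begin{equation}\label{key}
\boxed{\,B(1/r)+D(r)\ \ge\ J_L(r)+J_R(r)\,}
\end{equation}
for every conformal boundary condition and every $r>0$.

The standard Dirac boundary condition saturates \eqref{key}: both terms on the left equal $\frac c6\log(1+r^2)$, as do $J_L$ and $J_R$ \cite{CFH,LX}. For boundaries built from a finite orbifold, \eqref{key} is closely related to the entropic certainty relation of \cite{MP}. A different constraint on boundaries from bulk data, a lower bound on $s$ in terms of a R\'enyi mutual information, was obtained in \cite{Impurity}.

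\subsection{Entropy excess}

At $r=1$, \eqref{BD} and \eqref{key} give $s+D(1)\ge\frac12J(1)$. Substituting into \eqref{sharp}, we find
\begin{equation}\label{main}
\DS\le\frac c6\log2-\frac12J(1),
\end{equation}
which is \eqref{res2}.

To identify the right-hand side, take three consecutive quarters $A_1,A_2,A_3$ of a circle. Their vacuum tripartite information is
\begin{equation}
I(A_1:A_3)+S_{A_2}+S_{A_1A_2A_3}-S_{A_1A_2}-S_{A_2A_3}=I(A_1:A_3)-\frac c3\log2 .
\end{equation}
In a factorized theory $I(A_1:A_3)=J(1)$, so this is the quantity $I_3$ of \eqref{res2}.

Now take a factorized theory $V\otimes\bar V$ with the reflecting boundary condition, which identifies the two copies of $V$. It has $s=0$ and $\cR_2=\cL_2$, so that $D=J_L=\frac12J$. A centered interval then saturates \eqref{main}, and
\begin{equation}\label{maxI3}
\max_{\text{boundary conditions}}\ \ \max_{A\ni0}\ \ \lim_{\delta\to0}\DS(t=0)=-\frac12I_3 .
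\end{equation}
This completes (II). In these theories, a sharp quench inside $A$ can produce a positive initial excess \emph{if and only if} $I_3<0$.

For the reflecting boundary condition, the relation extends to finite $\delta$. The tripartite information at a general cross ratio is $I_3(r)=J(r)-\frac c3\log(1+r^2)$, and \eqref{exact} becomes
\begin{equation}\label{finite}
\DS=\frac c6\log\frac{2(M+K)}{(M+1)(K+1)}-\frac12I_3(r_P)+\frac14I_3(r_E).
\end{equation}
The first term is the Dirac result. It vanishes for centered intervals.

\subsection{Factorized theories with a general boundary}

For a factorized theory, define $\kappa(r)=J_L(r)-D(r)$. This is the amount of correlation lost on reflection at the boundary. We record two of its properties.

By the Reeh--Schlieder property, $\overline{\cL_1\Omega}=\overline{\cL_2\Omega}$. The expectation $E:\cW_2\to\cL_2$ therefore satisfies $\omega(xy)=\omega(xE(y))$ for $x\in\cL_1$ and $y\in\cW_2$. The last term in the chain rule then vanishes, and
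\begin{equation}\label{markov}
I(\mathcal X:\cW_2)=I(\mathcal X:\cL_2)\qquad\text{for every subalgebra }\mathcal X\subset\cL_1 .
\end{equation}
Thus $\kappa=I(\cL_1:\cW_2)-I(\cL_1:\cR_2)$. This is the last term of \eqref{chain} for $\cR_2\subset\cW_2$ and $\mathcal X=\cL_1$. Increasing $\alpha$ at fixed $\beta$ enlarges $\cL_1$, so
\begin{equation}\label{kmono}
\kappa(r)\ \text{is non-decreasing}.
\end{equation}

Next, suppose that a finite symmetry group $\Gamma$ of the left-movers satisfies $\omega(\gamma(x)y)=\omega(xy)$ for all $\gamma\in\Gamma$, $x\in\cL_1$ and $y\in\cR_2$. Let $E_\Gamma$ be the average over $\Gamma$, with image $\cL_1^\Gamma$. By \eqref{chain} and \eqref{markov},
\[
D=I(\cL_1^\Gamma:\cR_2)\le I(\cL_1^\Gamma:\cW_2)=I(\cL_1^\Gamma:\cL_2).
\]
One more application of \eqref{chain} gives
\begin{equation}\label{kchi}
\kappa(r)\ge\chi_\Gamma(r):=S\big(\omega\,\|\,\omega\circ(E_\Gamma\otimes\id)\big)\big|_{\cL_1\otimes\cL_2}.
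\end{equation}
The quantity $\chi_\Gamma$ is the entropic order parameter of \cite{CHMP}. It depends only on the chiral vacuum.

\section{Entropy excess in free CFTs}\label{sec:free}

\subsection{Dirac fermions with any boundary condition}

The theory of $N$ Dirac fermions is factorized, with $c=N$ and $J_L=J_R=\frac c6\log(1+r^2)$. Hence $I_3=0$, and \eqref{res2} gives $\DS\le0$ for a sharp quench inside $A$.

For a sharp quench outside $A$, \eqref{kmono} implies $D(r_E)-D(r_P)\le J_L(r_E)-J_L(r_P)$. By \eqref{outside}, the right-hand side equals $\frac c6\log K$. Since $D(r_P)\ge0$, \eqref{exact} gives
\begin{equation}
\DS\le\frac c6\log\frac{2\sqrt K}{K+1}\le0 .
\end{equation}
Both arguments apply to every conformal boundary condition, including those that are non-linear in the fermions. This establishes the first part of (III).

\subsection{Dyon boundary condition at finite regulator}

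For a centered interval, \eqref{exact} reduces in the Dirac theory to
\begin{equation}\label{dyonDS}
\DS=\kappa(r_P)-\frac12\kappa(r_E).
\end{equation}
In the same theory, \eqref{key} becomes
\begin{equation}\label{kk}
\kappa(r)+\kappa(1/r)\le2s .
\end{equation}

For every rational orthogonal matrix $R$, there is a boundary condition that glues the $U(1)^N$ currents by $R$ \cite{BST}. Its boundary state contains only left-moving charges in $\Lambda=\{q\in\mathbb Z^N:Rq\in\mathbb Z^N\}$, and $g^2=\mathrm{Vol}(\Lambda)$. Take $N$ even and $R_{ij}=\delta_{ij}-2/N$, which is the dyon boundary condition \cite{AS}. Then
\begin{equation}
\Lambda=\Big\{q\in\mathbb Z^N:\ \sum_jq_j\in\tfrac N2\mathbb Z\Big\},\qquad2s=\log\frac N2 .
\end{equation}

By charge conservation, a left-moving operator with charge outside $\Lambda$ has no correlation with right-movers. Thus \eqref{kchi} holds for the group $\Gamma=\mathbb Z_{N/2}$ generated by $\psi_j\to e^{4\pi i/N}\psi_j$. Appendix \ref{app:dyon} shows that
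\begin{equation}\label{est1}
\chi_\Gamma(r)\ge\frac12\log N-C(r),
\end{equation}
with $C(r)$ finite and independent of $N$.

Applying this estimate at $1/r$ in \eqref{kk} gives the matching upper bound $\kappa(r)\le\frac12\log N+C(1/r)$. Therefore $\kappa(r)=\frac12\log N+O(1)$ at every fixed $r$. Equation \eqref{dyonDS} now yields
\begin{equation}
\DS=\frac14\log N+O(1)\qquad(N\to\infty,\ \text{with }A\text{ and }\delta\text{ fixed}).
\end{equation}
This completes (III). At finite $\delta$, the excess can be positive and arbitrarily large even though the vacuum has $I_3=0$. The limits $N\to\infty$ and $\delta\to0$ do not commute.

\subsection{Lattice bosons}

Let $n\in8\mathbb Z$. Let $V$ be the chiral theory of $n$ bosons on the even self-dual lattice $D_n^+$, and let $F$ be that of $n$ complex fermions. The theory $V$ is obtained from $F$ by gauging fermion parity. We compare their mutual informations $J_V$ and $J_F$ by applying \eqref{key} to the auxiliary CFT $F\otimes\bar V$.

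Choose the boundary condition that identifies the left and right $U(1)^n$ currents. This is the folded gauging interface. Its charges lie in $\mathbb Z^n\cap D_n^+=D_n$, and the Cardy condition gives $g^2=\mathrm{Vol}(D_n)=2$.

Fermion parity $\Gamma=\mathbb Z_2$ satisfies the hypothesis of \eqref{kchi}, so $D(1)\le J_F(1)-\chi_\Gamma(1)$. Meanwhile \eqref{key} reads $2D(1)+\log2\ge J_F(1)+J_V(1)$. Combining the two gives
\begin{equation}
J_V(1)\le J_F(1)+\log2-2\chi_\Gamma(1),\qquad J_F(1)=\frac n6\log2 .
\end{equation}
Appendix \ref{app:lattice} shows that
\begin{equation}\label{est2}
\chi_\Gamma(1)\ge\big[1-(15/16)^n\big]\log2 .
\end{equation}

Now perform a sharp quench in the bosonic theory $V\otimes\bar V$, with the reflecting boundary condition and a centered interval. By \eqref{maxI3},
\begin{equation}
\DS=-\frac12I_3=\frac n6\log2-J_V(1)\ge\big[1-2(15/16)^n\big]\log2 ,
\end{equation}
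which is (IV). For $n=16$, the theory is $\mathrm{Spin}(32)/\mathbb Z_2$ at level one. Since $(15/16)^{16}<1/e$, its excess is larger than $(1-2/e)\log2>0$. A related comparison of mutual informations, for the non-chiral gauging of one Dirac fermion, appears in \cite{Boson}.

\section{Time evolution of entropy excess}\label{sec:time}

\subsection{Free Dirac fermion CFT}

Let $A$ be a finite union of bounded intervals with endpoints $x_i$. Set $e_i=+1$ at right endpoints and $e_i=-1$ at left endpoints. For the standard boundary condition, bosonization \cite{CFH,MT} gives
\begin{equation}\label{green}
S=\frac c6\sum_{i,j}e_ie_jG(w_i,w_j),\qquad G(w,w')=\log\left|\frac{z-\bar z'}{z-z'}\right|,
\end{equation}
with coincident points split by $\epsilon$.

Subtracting the vacuum entropy replaces $G$ by the smooth kernel $H=G+\log|w-w'|$. The maps \eqref{single} and \eqref{opposing} give
\begin{align}
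H_P&=\frac12\sum_{\sigma,\sigma'=\pm}\log\big[p(u^\sigma)+p(u'^{\sigma'})\big],\\
H_E&=\log2\delta+\frac12\sum_{\sigma,\sigma'=\pm}\log\cosh\frac{u^\sigma+u'^{\sigma'}}2 .
\end{align}
By \eqref{hdef}, the dependence on $u+u'$ cancels in $\Re H_P-\frac12H_E$. Constants drop out because $\sum_ie_i=0$. Hence
\begin{equation}
\DS=\frac c{12}\sum_{i,j}\sum_{\sigma,\sigma'}e_ie_j\log\cosh\frac{u_i^\sigma-u_j^{\sigma'}}4 .
\end{equation}
We now use
\[
\log\cosh\frac v4=\int_0^\infty dk\,\frac{1-\cos kv}{k\sinh2\pi k},
\]
which follows by differentiating in $v$. This yields
\begin{equation}\label{norm}
\DS(t)=-\frac c{12}\int_0^\infty\frac{dk}{k\sinh2\pi k}\,\Big|\sum_ie_i\big(e^{iku_i^+}+e^{iku_i^-}\big)\Big|^2\le0 .
\end{equation}
The sum vanishes identically exactly when $A$ is symmetric under $x\to-x$. The excess is therefore zero at all times for symmetric subsystems, and strictly negative at all times for all others.

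\subsection{Holographic CFT}

Following \cite{STT}, we select the contribution with the smaller real part. For a single interval, put $C_i^\pm=\cosh u_i^\pm$. Substituting \eqref{single} and \eqref{opposing} into \eqref{condis} gives
\begin{align}
\Re S_P^{\rm con}-S^{(0)}&=\frac c{12}\sum_\pm\log\frac{\sqrt{C_1^\pm C_2^\pm}}{h(u_1^\pm,u_2^\pm)},\label{h1}\\
S_E^{\rm con}-S^{(0)}&=\frac c6\sum_\pm\log\frac{\sqrt{C_1^\pm C_2^\pm}}{\cosh\frac{u_1^\pm+u_2^\pm}2},\label{h2}\\
\Re S_P^{\rm dis}-S_E^{\rm dis}&=\frac c{12}\sum_{i=1,2}\log\frac{4\cosh^2\frac{u_i^+-u_i^-}4}{\cosh\frac{u_i^++u_i^-}2\,\sqrt{C_i^+C_i^-}}.\label{h3}
\end{align}

Suppose first that the entanglement entropy is given by $S_E^{\rm con}$. Using $\Re S_P\le\Re S_P^{\rm con}$ with \eqref{h1} and \eqref{h2}, we find
\begin{equation}
\DS\le-\frac c6\sum_\pm\log\cosh\frac{u_1^\pm-u_2^\pm}4\le0 .
\end{equation}

Otherwise it is given by $S_E^{\rm dis}$. We then use $\Re S_P\le\frac12\Re(S_P^{\rm con}+S_P^{\rm dis})$. Adding \eqref{h1} and \eqref{h3}, and dropping the factors $\cosh\frac{u_i^++u_i^-}2\ge1$ from the denominator, gives
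\begin{equation}\label{hb}
\DS\le\frac c6\log2+\frac c{24}\log\frac{\prod_i\cosh^2\frac{u_i^+-u_i^-}4}{\prod_\pm h(u_1^\pm,u_2^\pm)} .
\end{equation}
For all real $u$ and $v$,
\begin{equation}
\cosh^2\frac{u-v}4\ \le\ \cosh\frac u2\cosh\frac v2\ \le\ h(u,v).
\end{equation}
Indeed, with $a=\cosh\frac{u-v}2\ge1$ and $b=\cosh\frac{u+v}2\ge1$, this says $1+a\le a+b\le b(1+a)$. The product $\prod_{i,\pm}\cosh(u_i^\pm/2)$ thus lies between the numerator and the denominator in \eqref{hb}. We conclude that $\DS(t)\le\frac c6\log2$ for all $t$, $\delta$, $s$ and intervals.

\subsection{Double-slit geometry}

Finally, let $|\psi\rangle$ and $|\varphi\rangle$ be joined at arbitrary points, with the same standard boundary condition. The Dirac sign then follows without an explicit conformal map.

The function $G$ in \eqref{green} is the propagator of a real scalar $\phi$ with Dirichlet conditions on the slits. So $S$ is $c/6$ times the normalized matrix element of $(\sum_ie_i\phi(x_i))^2$ between the two scalar states prepared by the same path integrals.

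On a finite lattice, these states have wave functions $\exp(-\frac12\phi^TW\phi)$, where $W$ is complex symmetric and $X=\Re W>0$. Real-time evolution preserves this form. The covariance matrix between the two states is $(W_\psi+\overline{W_\varphi})^{-1}$.

For real symmetric $X>0$ and $Y$, one has $\Re(X+iY)^{-1}=(X+YX^{-1}Y)^{-1}\le X^{-1}$. Together with operator convexity of the inverse, this gives
\begin{equation}
\Re\big(W_\psi+\overline{W_\varphi}\big)^{-1}\le(X_\psi+X_\varphi)^{-1}\le\frac12\big[(2X_\psi)^{-1}+(2X_\varphi)^{-1}\big].
\end{equation}
The right-hand side is the mean of the covariances in the two states. The cutoff dependence cancels in $\DS$, so $\DS\le0$ in the continuum for all times and subsystems. This completes (V).

There is also a holographic consequence for $s=0$, the value used in the plots of \cite{STT}. Let $S^{\rm Dir}$ denote \eqref{green} for one interval. By \eqref{general},
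\begin{equation}
\Re S^{\rm hol}=\Re S^{\rm Dir}+\frac c6\log\min\big(|1+r^2|,\,|1+r^{-2}|\big).
\end{equation}
The last term is at most $\frac c6\log2$ for any complex $r$. It is non-negative for the two entanglement entropies, because \eqref{opposing} gives $r^2>0$ at all times. Hence $\DS\le\frac c6\log2$ holds at all times in the double-slit geometry as well.

\section{Discussions}\label{sec:disc}

Equations \eqref{main} and \eqref{maxI3} give a precise form to the proposal of \cite{STT}. For a sharp quench in a factorized theory $V\otimes\bar V$, the largest initial excess of an interval containing the joined point is $-I_3/2$. The relevant notion of multi-partite entanglement is thus strict monogamy of mutual information. The Markov gap, for instance, cannot play this role, since it equals $(c/3)\log2$ for adjacent intervals in free and holographic CFTs alike \cite{Zou}.

The examples show the limits of this interpretation. A positive excess is not a signature of a gravity dual, because it occurs for free bosons. At finite regulator it need not reflect the vacuum at all, because the boundary condition alone can produce it.

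Several questions remain open. Our results for general CFTs concern one interval in the single-slit geometry at $t=0$. At later times $r_P$ is complex, and $D(r_P)$ is no longer a relative entropy, so we have controlled the time evolution only in the Dirac and holographic cases. For theories that are not factorized, \eqref{main} involves only the chiral algebra, and we have not related the excess to the tripartite information of the full theory. It would also be interesting to classify the boundary conditions that saturate \eqref{key}.

\appendix
\section{Some details of free fermion calculations}\label{app}

Both estimates restrict the relative entropy \eqref{kchi} to a commutative algebra, which can only lower it. Measuring operators with one leg in each interval is the method of \cite{CHMP}, where the logarithmic growth for $U(1)$ groups also appears.

\subsection{Derivation of \eqref{est1}}\label{app:dyon}

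For each flavor, choose canonically normalized modes $a_j\in\cL_1$ and $b_j\in\cL_2$, using the same two test functions for all $j$. The two-point function does not vanish between the intervals. We can therefore arrange $\omega(a_j^\dagger b_j)=\lambda/2$, where $0<\lambda\le1$ depends only on $r$. Define
\begin{equation}
Y=\frac1N\sum_{j=1}^Ni\,(a_j^\dagger b_j-b_j^\dagger a_j).
\end{equation}
The summands commute and have norm one.

The state $\bar\omega=\omega\circ(E_\Gamma\otimes\id)$ is the uniform mixture of the states $\omega_k$ in which $a_j$ is rotated by $\theta_k=4\pi k/N$, for $k=1,\dots,N/2$. The flavors are independent in each $\omega_k$. Thus $Y$ has mean $\mu_k=\lambda\sin\theta_k$ and variance at most $1/N$.

The variational inequality for classical relative entropy gives
\begin{equation}
\chi_\Gamma\ge-\omega\big(\log(1+NY^2)\big)-\log\bar\omega\Big(\frac1{1+NY^2}\Big).
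\end{equation}
Since $\omega(NY^2)\le1$, Jensen's inequality bounds the first term below by $-\log2$. For the second term, use $1+N\mu_k^2\le2(1+NY^2)(1+N(Y-\mu_k)^2)$ to obtain
\begin{equation}
\bar\omega\Big(\frac1{1+NY^2}\Big)\le\frac2N\sum_{k=1}^{N/2}\frac4{1+N\lambda^2\sin^2\theta_k}\le4\Big(\frac1{\sqrt{1+N\lambda^2}}+\frac8N\Big)\le\frac{36}{\lambda\sqrt N}.
\end{equation}
The middle step compares a Riemann sum with its integral. The function $(1+N\lambda^2\sin^2\theta)^{-1}$ has mean $(1+N\lambda^2)^{-1/2}$ and total variation at most $4$ on $[0,2\pi]$. This proves \eqref{est1} with $C=\log(72/\lambda)$.

\subsection{Derivation of \eqref{est2}}\label{app:lattice}

Write $F$ in terms of $2n$ Majorana fields on the circle, normalized by $\{\eta_j(\theta),\eta_k(\theta')\}=2\delta_{jk}\delta(\theta-\theta')$. Their two-point function is $\delta_{jk}\big[2\pi i\sin\frac{\theta-\theta'}2\big]^{-1}$.

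Let $\gamma_j$ and $\gamma_j'$ be the integrals of $\sqrt{2/\pi}\,\eta_j$ over the two opposite quarters, so that $\gamma_j^2=\gamma_j'^2=1$. The $2n$ operators $i\gamma_j\gamma_j'$ commute, take values $\pm1$, and are independent in $\omega$. The sine has a fixed sign on the integration region, so their common mean $\lambda$ satisfies
\begin{equation}
|\lambda|\ge\frac2\pi\cdot\Big(\frac\pi2\Big)^2\cdot\frac1{2\pi}=\frac14 .
\end{equation}

Let $p_+$ be their joint distribution. Fermion parity on the first quarter reverses all outcomes, giving a distribution $p_-$. By this symmetry,
\begin{equation}
\chi_\Gamma(1)\ge\sum p_+\log\frac{2p_+}{p_++p_-}=\log2-\sum\frac{p_++p_-}2\,H_2\Big(\frac{p_+}{p_++p_-}\Big),
\end{equation}
where $H_2$ is the binary entropy. The inequality $H_2(q)\le2\sqrt{q(1-q)}\log2$ \cite{Lin} bounds the last sum by
\begin{equation}
\log2\,\sum\sqrt{p_+p_-}=(1-\lambda^2)^n\log2\le(15/16)^n\log2 .
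\end{equation}
This proves \eqref{est2}.

\end{document}
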